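\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\rs}{\restriction}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ult}{Ult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Square bracket relations at singular cardinals]{Square bracket relations for the power set of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a singular strong limit cardinal $\mu$, of any prescribed cofinality, such that every colouring of the finite subsets of $2^\mu$ with fewer than $\mu$ colours takes at most $\cf(\mu)$ values on some set of size $\mu^+$. In our model $2^\mu \to [\mu^+]^2_\theta$ holds exactly when $\theta > \cf(\mu)$.
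\end{abstract}

\maketitle

\section{Introduction}

The relation $\lambda \to [\nu]^n_\theta$ says that for every $g : [\lambda]^n \to \theta$ there is $X \in [\lambda]^\nu$ such that $g$ omits some value on $[X]^n$. The relation $\lambda \to [\nu]^n_{\theta,\sigma}$ asks instead that $g$ take at most $\sigma$ values on $[X]^n$. We define $\lambda \to [\nu]^{<\omega}_{\theta,\sigma}$ in the same way, for colourings of all the finite subsets of $\lambda$.

Sierpi\'nski's colouring \cite{Sier} shows that $2^\mu \not\to [\mu^+]^2_2$ for every infinite $\mu$. Erd\H{o}s, Hajnal and Rado \cite{EHR} proved that if $2^\mu = \mu^+$ then even $2^\mu \not\to [\mu^+]^2_{\mu^+}$. How much of this survives without the hypothesis $2^\mu = \mu^+$ is an old problem, whose first case is the question of Erd\H{o}s and Hajnal \cite{EH} whether $2^{\aleph_0} \not\to [\aleph_1]^2_3$ is provable. Shelah has shown that each of the following is consistent:
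\begin{enumerate}
\item $2^{\aleph_0} \to [\aleph_1]^2_3$ \cite{Sh276}, together with analogues for all finite exponents \cite{Sh288}.
\item $2^\mu \to [\nu]^2_{\theta,2}$ for all $\theta < \mu$, where $\mu = \mu^{<\mu} < \nu$ \cite{Sh546}.
\item The same relation with $2^\mu$ only finitely many cardinals above $\nu$, for suitable $\nu$ and with no use of large cardinals \cite{Sh1258}.
\end{enumerate}

We treat the case where $\mu$ is a singular strong limit cardinal. These constructions do not reach it, because they iterate $\mu$-closed $\mu^+$-cc forcing. Positive polarized relations are known at such cardinals \cite{GaSh}, but we know of no earlier model in which $2^\mu \to [\mu^+]^2_\theta$ holds for such a $\mu$ and some $\theta \le \mu$. There is an obvious limit to what can be hoped for. Fix $\langle \mu_i : i < \cf(\mu) \rangle$ increasing and cofinal in $\mu$, and colour a pair of subsets of $\mu$ by the least $i$ such that they differ below $\mu_i$. Then every family of size $\mu^+$ shows $\cf(\mu)$ many colours.

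We prove that this limit can be attained, for all finite exponents at once. Starting from a supercompact cardinal with a measurable cardinal above it, and from any smaller regular $\sigma$, we build a model in which $\mu$ is strong limit of cofinality $\sigma$ and
\[
2^\mu \to [\mu^+]^{<\omega}_{\theta,\sigma} \quad \mbox{for all } \theta < \mu.
\]
This is Theorem \ref{mainthm}. For $\sigma = \omega$ the model satisfies $2^\mu \to [\mu^+]^2_{\aleph_1}$ and $2^\mu \not\to [\mu^+]^2_{\aleph_0}$.

Here is the plan. Let $\kappa$ be the supercompact cardinal and $\lambda$ the measurable one. We force $2^\kappa = \lambda$ with a $\kappa$-directed closed poset $\PP$, and then make $\kappa$ singular by Prikry or Magidor forcing. A name for a colouring gives rise to one colouring for each stem, so to $\kappa$ many in all, and a relation with fewer than $\kappa$ colours does not control them. We need a set $X$ of size $\kappa^+$, and a set $A \subseteq \kappa$ of measure one, such that the colourings attached to the stems from $A$ have only $\sigma$ values on $X$ between them.

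The poset $\PP$ adds such pairs $(X,A)$ by small approximations, using a diamond sequence to predict the colouring and the measures. For the chain condition it must be possible to duplicate a final segment of an approximation to $X$ without introducing new colours. For $A$ to have measure one it must be possible to add almost any point to $A$, again without new colours. We secure both properties by closing the given colouring under two kinds of ultrafilter limit. This produces only $\sigma$ many colourings, and we control all of them together.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{frames} fixes the ground model and introduces the objects which serve as steps of the iteration.
\item Section \ref{poset} defines $\PP$ and proves that it is $\kappa^+$-cc.
\item Section \ref{measures} builds normal measures which contain the generic sets $A$.
\item Section \ref{main} finds a suitable step of the iteration for every colouring.
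\item Section \ref{partition} makes $\kappa$ singular and derives the partition relations.
\item Section \ref{after} lists some questions.
\end{itemize}

\begin{remark}
The general shape of $\PP$ is due to Shelah \cite{Sh276,Sh288,Sh546}. This includes the iteration with small memories, the $\Delta$-systems of supports indexed by finite sets, and the placing of the homogeneous sets at stages of cofinality $\kappa^+$. Predicting a measure during an iteration, for use in a later Prikry forcing, is a method of D\v{z}amonja and Shelah \cite{DzSh}; see \cite{five} for uncountable cofinalities. The master condition argument of Section \ref{measures} adapts the one in \cite[Section 5]{CDM}. The new ingredient is the construction of Section \ref{main}. We prove all the properties of $\PP$ that we use.
\end{remark}

\section{Frames and tasks} \label{frames}

Let $V_0$ satisfy GCH, with $\kappa$ supercompact, $\lambda > \kappa$ measurable, and $\sigma < \kappa$ an infinite regular cardinal. We may assume that $\diamondsuit_\lambda(\cof(\kappa^+))$ holds in $V_0$. Indeed the reverse Easton iteration which adds a Cohen subset to each inaccessible cardinal forces this, and by standard lifting arguments \cite{Cummings} it preserves cofinalities and our hypotheses.

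Let $\ell$ be a Laver function for $\kappa$ and let $\mathbb L$ be the Laver preparation \cite{Laver}. To be definite, $\mathbb L$ is the Easton support iteration of length $\kappa$ which acts at an inaccessible $\xi > \sigma$ when $\ell[\xi] \subseteq V_\xi$ and $\ell(\xi)$ is a triple whose first entry names a $\xi$-directed closed poset, and then forces with that poset. Let $L$ be $\mathbb L$-generic and $V = V_0[L]$. As $\mathbb L$ has size $\kappa$, in $V$ the cardinal $\lambda$ is measurable and the diamond principle still holds. We work in $V$, and fix:
\begin{itemize}
\item a normal measure $\cD$ on $\lambda$;
\item a sequence $\langle D_\delta : \delta \in \lambda \cap \cof(\kappa^+) \rangle$ such that for every $D \subseteq V_\lambda$ there are stationarily many $\delta$ with $D \cap V_\delta = D_\delta$.
\end{itemize}

A set is \emph{small} if it has size less than $\kappa$. For sets of ordinals, $x < y$ means that every member of $x$ is below every member of $y$. For $p \subseteq \lambda \times \kappa^+$ we write $p(\delta) = \{ i : (\delta,i) \in p \}$ and $p \rs N = p \cap (N \times \kappa^+)$, and $\dom(p)$ is the set of $\delta$ with $p(\delta) \neq \emptyset$.

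In Section \ref{poset} we will attach to each $\delta < \lambda$, by recursion, a set $S_\delta \subseteq \delta$ of size at most $\kappa^+$ and a \emph{requirement}. The requirement at $\delta$ is a property of small sets $p \subseteq \lambda \times \kappa^+$. It depends only on $p \rs (S_\delta \cup \{\delta\})$, and it holds whenever $p(\delta) = \emptyset$.

A set $N \subseteq \lambda$ is \emph{closed} if $S_\delta \subseteq N$ for all $\delta \in N$. Ordinals are closed, and each subset of $\lambda$ of size $\kappa^+$ lies in a closed set of size $\kappa^+$. For closed $N$, let $\PP_N$ be the set of small $p \subseteq N \times \kappa^+$ which meet the requirements at all points of $N$, ordered by reverse inclusion. Our poset will be $\PP = \PP_\lambda$. Clearly $\PP_N \subseteq \PP$, and $p \rs N \in \PP_N$ for all $p \in \PP$.

The next two definitions refer only to the part of the recursion below $\delta$. In both of them $\delta \le \lambda$ and $\cf(\delta) > \kappa$.

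\begin{definition}
A \emph{frame on $\delta$} is a pair $(H,\cR)$, where $H$ is an unbounded subset of $\delta$ and $\cR$ is a set of at most $\kappa^+$ functions $h : [\delta]^{k(h)} \to \delta$ with $k(h) < \omega$, subject to (F1)--(F4).
\begin{enumerate}
\item[(F1)] The map $(h,s) \mapsto h(s)$, for $h \in \cR$ and $s \in [H]^{k(h)}$, is injective.
\item[(F2)] For such $(h,s)$ and for $\beta \in H$, we have $h(s) < \beta$ if and only if $s \subseteq \beta$.
\end{enumerate}
For $x \subseteq H$ put $N_x = \{ h(s) : h \in \cR,\ s \in [x]^{k(h)} \}$. If $\phi : x \to y$ is an order isomorphism between subsets of $H$, define $\pi_{x,y} : N_x \to N_y$ by $h(s) \mapsto h(\phi[s])$. We let $\pi_{x,y}$ act on subsets of $N_x \times \kappa^+$ through the first coordinate.
\begin{enumerate}
\item[(F3)] $N_s$ is closed for every finite $s \subseteq H$.
\item[(F4)] $\pi_{s,s'}$ maps $\PP_{N_s}$ onto $\PP_{N_{s'}}$ whenever $s,s' \subseteq H$ are finite and of the same size.
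\end{enumerate}
\end{definition}

Note that $N_x \cap N_y = N_{x \cap y}$, and that $N_x \cap \beta = N_{x \cap \beta}$ for $\beta \in H$. Every $N_x$ is closed. A small $p \subseteq N_x \times \kappa^+$ is a condition if and only if $p \rs N_s$ is one for each finite $s \subseteq x$. Hence $\pi_{x,y}$ is always an isomorphism of $\PP_{N_x}$ with $\PP_{N_y}$.

\begin{definition}
A \emph{task on $\delta$} consists of a frame $(H,\cR)$ on $\delta$ and sets $E(s,t) \subseteq \PP_{N_s}$, indexed by the nonempty finite $s \subseteq H$ and the finite $t \subseteq \kappa$, subject to (T1)--(T3). Here, for $x \subseteq H$ and $a \subseteq \kappa$, we call $p$ \emph{$(x,a)$-good} if $p \rs N_s \in E(s,t)$ for all nonempty finite $s \subseteq x$ and all finite $t \subseteq a$.
\begin{enumerate}
\item[(T1)] If $r \in E(s,t)$ and $r \subseteq r' \in \PP_{N_s}$ then $r' \in E(s,t)$.
\item[(T2)] $\pi_{s,s'}$ maps $E(s,t)$ onto $E(s',t)$.
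\item[(T3)] Let $x_0 < x_1 < x_2$ be small subsets of $H$, with $x_1$ and $x_2$ of the same order type, and let $a \subseteq \kappa$ be small. If $r \in \PP_{N_{x_0 \cup x_1}}$ is $(x_0 \cup x_1,a)$-good, then there is an $(x_0 \cup x_1 \cup x_2,a)$-good $r^* \in \PP_{N_{x_0 \cup x_1 \cup x_2}}$ such that
\[
r \cup \pi_{x_0 \cup x_1,\, x_0 \cup x_2}(r) \subseteq r^*.
\]
\end{enumerate}
\end{definition}

A task remains a task if $H$ is replaced by an unbounded subset. We code a task on $\delta$ by a subset of $V_\delta$, which lists the members of $H$, the graphs of the functions in $\cR$ under some enumeration of length at most $\kappa^+$, and the triples $(s,t,r)$ with $r \in E(s,t)$.

\section{The poset $\PP$ and its chain condition} \label{poset}

\subsection{The definition}

Let $\delta < \lambda$. We call $\delta$ \emph{active} if $\cf(\delta) = \kappa^+$ and $D_\delta$ codes a task on $\delta$, and \emph{passive} otherwise.

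If $\delta$ is passive then $S_\delta = \emptyset$. The requirement at $\delta$ is that $p(\delta)$ be a subset of $\kappa$ which includes no pair $\{2\xi, 2\xi+1\}$. So a passive coordinate adds a Cohen subset of $\kappa$.

If $\delta$ is active, shrink the set $H$ of the coded task to a cofinal set $H^\delta$ of order type $\kappa^+$, with increasing enumeration $\langle \alpha^\delta_i : \kappa \le i < \kappa^+ \rangle$. We call the result \emph{the task at $\delta$} and write $E^\delta(s,t)$ for its sets. Put $S_\delta = N_{H^\delta}$ and
\[
a_\delta(p) = p(\delta) \cap \kappa, \qquad x_\delta(p) = \{ \alpha^\delta_i : i \in p(\delta) \setminus \kappa \}.
\]
The requirement at $\delta$ is that $p$ be $(x_\delta(p),a_\delta(p))$-good for the task at $\delta$. This completes the definition of $\PP$.

\begin{lemma} \label{guess}
For every task $(H,\cR,E)$ on $\lambda$ there is an active $\delta$ such that $H^\delta \subseteq H$, and the task at $\delta$ has the same sets $N_s$ and $E(s,t)$ for $s \subseteq H^\delta$.
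\end{lemma}

\begin{proof}
Let $D$ code the task. Suppose that $\delta > \kappa^+$ has cofinality $\kappa^+$, is a limit point of $H$, and is closed under the functions in $\cR$. Then $D \cap V_\delta$ codes the restriction of the task to $\delta$, which is a task on $\delta$. For some such $\delta$ we have $D \cap V_\delta = D_\delta$.
\end{proof}

\begin{lemma}[Gluing Lemma] \label{glue} \leavevmode
\begin{enumerate}
\item[(a)] Let $P \subseteq \PP$ be small, and suppose that $\{ p(\delta) : p \in P \}$ is directed by inclusion for every $\delta$. Then $\bigcup P \in \PP$. In particular $\PP$ is $\kappa$-directed closed.
\item[(b)] If $N$ is closed, $p \in \PP$ and $p \rs N \subseteq r \in \PP_N$, then $p \cup r \in \PP$.
\item[(c)] Let $\delta$ be active, and let $p \in \PP$ be $(x,a)$-good for the task at $\delta$, where $x \supseteq x_\delta(p)$ and $a \supseteq a_\delta(p)$ are small. Then enlarging $p(\delta)$ so that it codes $(x,a)$ yields a condition.
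\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $q = \bigcup P$. We check the requirement at $\delta$ by induction on $\delta$; the passive case is clear. Let $\delta$ be active, and let $s \subseteq x_\delta(q)$ and $t \subseteq a_\delta(q)$ be finite, with $s \neq \emptyset$. By directedness $s \subseteq x_\delta(p)$ and $t \subseteq a_\delta(p)$ for a single $p \in P$, so $p \rs N_s \in E^\delta(s,t)$. By induction $q \rs N_s$ is a condition, so it lies in $E^\delta(s,t)$ by (T1).

Part (b) is a special case of (a). In (c), the restriction of the enlarged set to $\delta+1$ is a condition, and we apply (b) with $N = \delta+1$.
\end{proof}

If $G$ is $\PP$-generic and $\delta$ is active, let
\[
X_\delta = \bigcup_{p \in G} x_\delta(p), \qquad A_\delta = \bigcup_{p \in G} a_\delta(p).
\]
Then $G$ meets $E^\delta(s,t)$ for all nonempty finite $s \subseteq X_\delta$ and all finite $t \subseteq A_\delta$.

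\begin{lemma} \label{dense}
If $x_\delta(p) \neq \emptyset$ then $p$ forces that $X_\delta$ is unbounded in $\delta$.
\end{lemma}

\begin{proof}
Let $q$ extend $p$ and put $x_1 = x_\delta(q)$. Take $x_2 \subseteq H^\delta$ of the same order type, lying above $x_1$ and $\dom(q) \cap \delta$, and as high as we wish. By (F2) we have $q \rs N_{x_1 \cup x_2} = q \rs N_{x_1}$. Apply (T3) to this condition, with $x_0 = \emptyset$ and $a = a_\delta(q)$, to get $r^*$. By Lemma \ref{glue}, $q \cup r^*$ is a condition, and it has an extension $q'$ with $x_\delta(q') = x_1 \cup x_2$.
\end{proof}

\subsection{The chain condition}

Let $\gamma \le \delta \le \lambda$. Conditions $p$ and $p'$ \emph{merge from $\gamma$ to $\delta$} if every $q \in \PP_\gamma$ which contains $(p \cup p') \rs \gamma$ has an extension in $\PP_\delta$ which contains $(p \cup p') \rs \delta$.

Let $M$ be an elementary submodel of a large $H(\chi)$ which contains the whole construction, has size $\kappa$, and is closed under sequences of length less than $\kappa$. So $\kappa \subseteq M$. If $\delta \in M$ and $\cf(\delta) \ge \kappa$, then $\delta^* = \sup(M \cap \delta)$ has cofinality $\kappa$, so every small subset of $\delta^*$ is bounded by a member of $M \cap \delta$.

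\begin{lemma} \label{merge}
Let $\gamma \le \delta \le \lambda$ be in $M$, with $\cf(\gamma) \neq \kappa^+$. For every $p \in \PP$ there is $Y \in M$ with $p \in Y \subseteq \PP$, such that $p$ and $p'$ merge from $\gamma$ to $\delta$ for all $p' \in Y \cap M$.
\end{lemma}

\begin{proof}
We use induction on $\delta$, for all $\gamma$ and $p$ at once. We may assume that $\gamma < \delta$.

\smallskip
\noindent\textbf{Case 1:} $\delta$ is a limit ordinal and $\cf(\delta) < \kappa$. Take in $M$ a continuous increasing sequence $\langle \gamma_i : i < \cf(\delta) \rangle$ cofinal in $\delta$, where $\gamma_0 = \gamma$ and each $\gamma_{i+1}$ is a successor ordinal. No $\gamma_i$ has cofinality $\kappa^+$. Let $Y_i$ work for $\gamma_i$, $\gamma_{i+1}$ and $p$. Then $Y = \bigcap_i Y_i$ is in $M$, and it works: we extend $q$ one interval at a time, taking unions at limits.

\smallskip
\noindent\textbf{Case 2:} $\cf(\delta) \ge \kappa$. Choose $\beta \in M$ with $\gamma \le \beta < \delta$ and $\dom(p) \cap \delta^* \subseteq \beta$. Let $Y$ work for $\gamma$, $\beta$ and $p$. Given $p'$ and $q$, extend $q$ to $q_1 \in \PP_\beta$ containing $(p \cup p') \rs \beta$. Since $\dom(p') \subseteq M$, the domains of $p$ and $p'$ do not meet in $[\beta,\delta)$. By the Gluing Lemma, $q_1 \cup (p \rs \delta) \cup (p' \rs \delta)$ is a condition.

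\smallskip
\noindent\textbf{Case 3:} $\delta = \epsilon+1$ and $\epsilon$ is passive. Here $p(\epsilon) \in M$. Take a set which works for $\gamma$, $\epsilon$ and $p$, and intersect it with $\{ p' : p'(\epsilon) = p(\epsilon) \}$.

\smallskip
\noindent\textbf{Case 4:} $\delta = \epsilon+1$ and $\epsilon$ is active. Then $\gamma < \epsilon$, because $\cf(\gamma) \neq \kappa^+$. All our notation refers to the task at $\epsilon$, and we write $H$ for $H^\epsilon$. As $H$ has order type $\kappa^+$, the set $H \cap M$ equals $H \cap \epsilon^*$, and it is cofinal in $\epsilon^*$. Put
\[
a = a_\epsilon(p), \qquad x_0 = x_\epsilon(p) \cap M, \qquad x_2 = x_\epsilon(p) \setminus M.
\]
Let $b \subseteq H$ be a small set such that $x_\epsilon(p) \subseteq b$ and $\dom(p) \cap N_H \subseteq N_b$. Now choose in $M$:
\begin{itemize}
\item a point $\beta_0 \in H$ above $\gamma$ and above $(b \cup \dom(p)) \cap \epsilon^*$;
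\item a set $v \subseteq H \setminus \beta_0$ with the order type of $x_2$;
\item a point $\beta_1 \in H$ above $\beta_0$ and above $v$.
\end{itemize}
We will move the relevant parts of $p$ and $p'$ down to $x_0 \cup v$ and merge them there. By (F2), $N_{x_0} \subseteq \beta_0$ and $N_{x_0 \cup v} \setminus N_{x_0} \subseteq [\beta_0,\beta_1)$.

Let $Y_0$ be the set of $p' \in \PP$ such that $a_\epsilon(p') = a$, $x_\epsilon(p') \cap \beta_1 = x_0$, the set $x_\epsilon(p') \setminus \beta_1$ has the order type of $v$, and $\dom(p')$ misses $[\beta_0,\beta_1)$. Then $p \in Y_0 \in M$. For $p' \in Y_0$ define
\[
F(p') = (p' \rs \beta_0) \cup \pi_{x_\epsilon(p'),\, x_0 \cup v}\bigl(p' \rs N_{x_\epsilon(p')}\bigr).
\]
The two parts agree on $N_{x_0}$. So $F(p') \rs \beta_0 = p' \rs \beta_0$, and $F(p') \in \PP_{\beta_1}$ by Lemma \ref{glue}(b). Also $F \in M$. Let $Y_1$ work for $\gamma$, $\beta_1$ and $F(p)$, and let $Y = \{ p' \in Y_0 : F(p') \in Y_1 \}$.

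Let $p' \in Y \cap M$, and let $q \in \PP_\gamma$ contain $(p \cup p') \rs \gamma$. Put $x_1 = x_\epsilon(p') \setminus \beta_1$, so that $x_1 \subseteq [\beta_1,\epsilon^*)$ and $x_0 < x_1 < x_2$. By the choice of $Y_1$ there is $q_1 \in \PP_{\beta_1}$ containing $q \cup F(p) \cup F(p')$. As in Case 2,
\[
q_2 = q_1 \cup (p \rs \epsilon) \cup (p' \rs \epsilon)
\]
is a condition. Let $r = \pi_{x_0 \cup v,\, x_0 \cup x_1}(q_1 \rs N_{x_0 \cup v})$. Then
\[
p' \rs N_{x_0 \cup x_1} \subseteq r, \qquad p \rs N_{x_0 \cup x_2} \subseteq \pi_{x_0 \cup x_1,\, x_0 \cup x_2}(r).
\]
By the first inclusion and (T1), $r$ is $(x_0 \cup x_1,a)$-good. Let $r^*$ be given by (T3), and let $N = N_{x_0 \cup x_1 \cup x_2}$. We have:
\begin{itemize}
\item $q_1 \rs N = q_1 \rs N_{x_0}$, because $N \cap \beta_1 = N_{x_0}$;
\item $p' \rs N = p' \rs N_{x_0 \cup x_1}$, because $h(s) \ge \epsilon^*$ when $s$ meets $x_2$;
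\item $p \rs N = p \rs N_{x_0 \cup x_2}$, because $b \cap x_1 = \emptyset$.
\end{itemize}
All three are contained in $r^*$, so $q_2 \cup r^* \in \PP_\epsilon$ by Lemma \ref{glue}(b). This condition is $(x_0 \cup x_1 \cup x_2,a)$-good. By Lemma \ref{glue}(c) we may give it the value $p(\epsilon) \cup p'(\epsilon)$ at $\epsilon$, which yields the required extension of $q$.
\end{proof}

\begin{corollary} \label{cc}
$\PP$ is $\kappa^+$-cc. It preserves cofinalities, and forces that $\kappa$ is supercompact and $2^\kappa = \lambda$.
\end{corollary}

\begin{proof}
Suppose that $B$ is an antichain of size $\kappa^+$. Choose $M$ as above with $B \in M$, and $p \in B \setminus M$. Apply Lemma \ref{merge} with $\gamma = 0$ and $\delta = \lambda$. The set $B \cap Y$ is nonempty, so it has a member $p' \in M$. Then $p'$ is compatible with $p$, a contradiction. The rest follows from Laver indestructibility, since $\PP$ is $\kappa$-directed closed, has size $\lambda$, and has $\lambda$ passive coordinates.
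\end{proof}

\section{Generous measures} \label{measures}

Let $G$ be $\PP$-generic over $V$.

\begin{definition}
Let $U$ be a normal measure on $\kappa$ in $V[G]$. We say that $U$ \emph{accepts} an active $\delta$ if for all nonempty finite $s \subseteq X_\delta$ and all finite $t \subseteq A_\delta$,
\[
\{ \xi < \kappa : G \cap E^\delta(s, t \cup \{\xi\}) \neq \emptyset \} \in U.
\]
We call $U$ \emph{generous} if $A_\delta \in U$ for every $\delta$ which $U$ accepts.
\end{definition}

\begin{lemma} \label{generous}
In $V[G]$, for every $\mathcal X \subseteq P(\kappa)$ there is a generous measure $U$ such that $\mathcal X \in \Ult(V[G],U)$.
\end{lemma}

\begin{proof}
Let $\dot{\mathcal X}$ be an $\mathbb L * \dot\PP$-name for $\mathcal X$, and let $\chi > \lambda$ be a sufficiently large regular cardinal. In $V_0$ choose $j : V_0 \to M_0$ witnessing the $\chi$-supercompactness of $\kappa$, with $j(\ell)(\kappa) = (\dot\PP,\dot{\mathcal X},\chi)$. Then $j(\mathbb L)$ is $\mathbb L * \dot\PP$ followed by a poset which is $\chi^+$-closed in $V[G]$. Let $K$ be generic for that poset over $V[G]$, and lift $j$ to a map from $V$ to $M_1 = M_0[L * G * K]$. The model $M_1$ is closed under $\chi$-sequences in $V[G][K]$, and $\chi < j(\kappa)$.

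In $V[G][K]$ we define a $\subseteq$-increasing sequence $\langle m_\delta : \delta \le \lambda \rangle$ in $j(\PP)$. Let $m_0 = \bigcup j[G]$, and take unions at limit stages; these are conditions by the Gluing Lemma in $M_1$. If $\delta$ is active, and there is $q \in j(\PP_\delta)$ such that
\[
m_\delta \cup q \cup \{ (j(\delta),\kappa) \} \in j(\PP),
\]
let $m_{\delta+1}$ be one such condition. In all other cases let $m_{\delta+1} = m_\delta$. Before step $\delta$ nothing is added at the coordinate $j(\delta)$. So for active $\delta$, the pair which $m_\delta$ codes at $j(\delta)$ is $(j[X_\delta], A_\delta)$.

Let $G^*$ be $j(\PP)$-generic over $V[G][K]$ with $m_\lambda \in G^*$. Lift $j$ to a map from $V[G]$ to $M_1[G^*]$, and let $U = \{ B \in P(\kappa)^{V[G]} : \kappa \in j(B) \}$. The extension of $V[G]$ by $K * G^*$ adds no $\chi$-sequences, so $U$ lies in $V[G]$ and is a normal measure there.

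Suppose that $U$ accepts $\delta$. Then $G^*$ meets $j(E^\delta)(j(s), t \cup \{\kappa\})$ for all nonempty finite $s \subseteq X_\delta$ and all finite $t \subseteq A_\delta$. Choose a witness for each pair $(s,t)$. The set of witnesses has size at most $\kappa^+$, so it lies in $M_1$. By closure and genericity, some member of $G^*$ contains $m_\delta$ and all the witnesses. Let $q$ be its restriction to $j(\delta)$. By Lemma \ref{glue}(b), $m_\delta \cup q$ is a condition, and it is $(j[X_\delta], A_\delta \cup \{\kappa\})$-good. By Lemma \ref{glue}(c) the pair $(j(\delta),\kappa)$ can be added to it. So that pair was added at step $\delta$. Hence $\kappa \in j(A_\delta)$, and we have shown that $U$ is generous.

Finally, let $F(\xi)$ be the interpretation of the second entry of $\ell(\xi)$ by $L \rs (\xi+1)$, when this is a subset of $P(\xi)$, and let $F(\xi) = \emptyset$ otherwise. Then $j(F)(\kappa) = \mathcal X$. So for $B \subseteq \kappa$ we have $B \in \mathcal X$ if and only if $\{ \xi : B \cap \xi \in F(\xi) \} \in U$, which says that $[F]_U = \mathcal X$.
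\end{proof}

\section{The main construction} \label{main}

We return to $V$ and fix $\theta < \kappa$. In this section a \emph{colouring} is a function from $[\lambda]^{<\omega} \times [\kappa]^{<\omega}$ to $\theta$. We use Rowbottom's theorem \cite{Kanamori}: any function on $[\lambda]^k$ with fewer than $\lambda$ values is constant on $[B]^k$ for some $B \in \cD$. For a finite set of ordinals $s$ and $I \subseteq |s|$, let $s[I]$ consist of the members of $s$ whose positions lie in $I$.

\subsection{Finding frames}

A frame $(H,\cR)$ on $\lambda$ is \emph{large} if $H \in \cD$. The pair $(\lambda,\emptyset)$ is an example. A frame $(H',\cR')$ \emph{refines} $(H,\cR)$ if $H' \subseteq H$ and $\cR \subseteq \cR'$.

\begin{definition}
A frame on $\lambda$ \emph{carries} a $\PP$-name $\dot f$ for a colouring if, whenever $s,s' \subseteq H$ are finite and of the same size,
\[
p \forces \dot f(s,t) = \iota \quad \mbox{implies} \quad \pi_{s,s'}(p \rs N_s) \forces \dot f(s',t) = \iota.
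\]
\end{definition}

The case $s = s'$ says that $\dot f(s,t)$ is determined by the part of the generic filter in $\PP_{N_s}$. A name carried by a frame is carried by all its refinements.

\begin{lemma} \label{framelemma}
Let $\cF$ be a set of at most $\kappa$ names for colourings, and let $p_0 \in \PP$. Every large frame has a large refinement which carries all the members of $\cF$ and satisfies $\dom(p_0) \subseteq N_\emptyset$.
\end{lemma}

\begin{proof}
Call two functions on $[\lambda]^k$ \emph{equivalent} if they agree on $[B]^k$ for some $B \in \cD$. Call $h : [\lambda]^k \to \lambda$ \emph{irreducible} if there are no $I \subsetneq k$ and $B \in \cD$ such that $h(s)$ depends only on $s[I]$ for $s \in [B]^k$. By taking a minimal $I$, we see that every function from $[\lambda]^k$ to $\lambda$ is equivalent to one of the form $s \mapsto h(s[I])$ with $h$ irreducible.

We first show that any set of at most $\kappa^+$ pairwise inequivalent irreducible functions satisfies (F1) and (F2) on a set in $\cD$. Given two such functions $h$ and $h'$, possibly equal, take $B \in \cD$ on which the truth of each of the equations
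\[
h(s) = h'(s'), \qquad h(s) = h(s'), \qquad h'(s) = h'(s')
\]
depends only on the order pattern of $(s,s')$. Suppose that $h(s) = h'(s')$ with $s,s' \subseteq B$, and that some $\beta \in s$ is not in $s'$. By homogeneity we may assume that the next point $\beta'$ of $B$ after $\beta$ is not in $s \cup s'$. Replacing $\beta$ by $\beta'$ keeps the pattern, so it does not change $h(s)$. By homogeneity again, $h$ does not depend on that position on $B$, contrary to irreducibility. So $s \subseteq s'$, and by symmetry $s = s'$. Then $h$ and $h'$ agree on $B$, so $h = h'$. This gives (F1).

If $k(h) > 0$ and $h(s) < \max(s)$ on a set in $\cD$, then normality and a diagonal intersection show that $h$ does not depend on its last position on some set in $\cD$. So $h(s) \ge \max(s)$ on a set in $\cD$. Intersecting with the club of points closed under all our functions gives (F2).

Now let $(H,\cR)$ be a large frame. By (F1) the members of $\cR$ are irreducible and pairwise inequivalent. We build sets $\cR = \cR^0 \subseteq \cR^1 \subseteq \cdots$ with the same property, each of size at most $\kappa^+$. Given $\cR^n$, choose for each finite $s \subseteq \lambda$ a closed set $K^n_s = \{ F^n_i(s) : i < \kappa^+ \}$ which includes:
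\begin{itemize}
\item $\dom(p_0)$, and all points $h(s')$ with $h \in \cR^n$ and $s' \in [s]^{k(h)}$;
\item for each $\dot f \in \cF$ and each $t$, the domains of the members of some maximal antichain deciding $\dot f(s,t)$.
\end{itemize}
Corollary \ref{cc} makes this possible. Choose $\cR^{n+1}$ so that each $F^n_i \rs [\lambda]^k$ is equivalent to $s \mapsto h(s[I])$ for some $I$ and some $h \in \cR^{n+1}$.

Let $\cR' = \bigcup_n \cR^n$. Take $H' \subseteq H$ in $\cD$ which witnesses all these equivalences, and on which (F1) and (F2) hold for $\cR'$. For finite $s \subseteq H'$ the set $N_s$ defined from $\cR'$ is $\bigcup_n K^n_s$, so (F3) holds and $\dom(p_0) \subseteq N_\emptyset$.

If $\dot f \in \cF$ and $p \forces \dot f(s,t) = \iota$, then $p \rs N_s$ forces this too. For otherwise some extension $q$ of $p \rs N_s$ contains a member of the chosen antichain which forces another value, and then the condition $p \cup (q \rs N_s)$ forces both values.

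Finally, for $s \in [H']^k$ identify $N_s$ with the fixed set $\{ (h,I) : h \in \cR',\ I \in [k]^{k(h)} \}$. Colour $s$ by the resulting copy of $\PP_{N_s}$, together with a record of which conditions force which equations $\dot f(s,t) = \iota$ for $\dot f \in \cF$. There are at most $2^{\kappa^+} < \lambda$ colours. Shrinking $H'$ to be homogeneous for every $k$ gives (F4), and makes the frame carry the members of $\cF$.
\end{proof}

\subsection{Templates}

We need to speak about conditions without committing ourselves to a position in $H$. Let $(H,\cR)$ be a frame on $\lambda$, and let $y$ be any small set of ordinals. Consider a small set $q$ of triples $(h,s,i)$ with $h \in \cR$, $s \in [y]^{k(h)}$ and $i < \kappa^+$. For an increasing map $\phi : y \to H$ let
\[
\phi_*(q) = \{ (h(\phi[s]), i) : (h,s,i) \in q \}.
\]
We call $q$ a \emph{template on $y$} if $\phi_*(q) \in \PP$. If the frame carries $\dot f$ and $s \subseteq y$ is finite, the template $q$ \emph{gives $\dot f(s,t)$ the value $\iota$} when $\phi_*(q) \forces \dot f(\phi[s],t) = \iota$. Neither notion depends on $\phi$, and both persist when the frame is refined.

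An increasing map $e : y \to y'$ sends a template $q$ on $y$ to the template $e(q) = \{ (h,e[s],i) : (h,s,i) \in q \}$ on $y'$. Also, any template on $y$ extends to one which gives values to a prescribed small set of terms $\dot f(s,t)$, provided that the names involved are carried. To see this, extend $\phi_*(q)$ to decide the corresponding terms, and restrict the result to $N_{\phi[y]}$.

\subsection{Finding tasks}

\begin{lemma}[Main Lemma] \label{mainlemma}
Let $\dot c$ be a name for a colouring, let $\dot U_\tau$ for $\tau < \sigma$ be names for $\kappa$-complete ultrafilters on $\kappa$, and let $p_0 \in \PP$. There are a task $(H,\cR,E)$ on $\lambda$ and a set $C \subseteq \theta$ with $|C| \le \sigma$ such that:
\begin{enumerate}
\item For every $\alpha \in H$, some member of $E(\{\alpha\},\emptyset)$ contains $p_0$.
\item Every member of $E(s,t)$ forces that $\dot c(s,t) \in C$.
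\item Every member of $E(s,t)$ forces that for all $\tau < \sigma$,
\[
\{ \xi < \kappa : \dot G \cap E(s, t \cup \{\xi\}) \neq \emptyset \} \in \dot U_\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z = \PP \times [\lambda]^{<\kappa}$. In $V[G]$ the filter $G$ is $\kappa$-directed, so the sets
\[
\{ (r',x') \in Z : r \subseteq r',\ x \subseteq x' \} \qquad (r \in G,\ x \in [\lambda]^{<\kappa})
\]
generate a $\kappa$-complete filter on $Z$. Since $\kappa$ is strongly compact in $V[G]$, we may fix a name $\dot W$ for a $\kappa$-complete ultrafilter extending this filter. As $\theta < \kappa$, a function into $\theta$ has a limit along any $\kappa$-complete ultrafilter on its domain.

For $\alpha < \lambda$ define the increasing map $e_\alpha : \lambda \to \lambda + \lambda$ by $e_\alpha(\beta) = \beta$ if $\beta < \alpha$, and $e_\alpha(\beta) = \lambda + \beta$ otherwise.

By recursion on $n < \omega$ we choose a set $\cF_n$ of at most $\sigma$ names for colourings, a large frame $(H_n,\cR_n)$, and templates $q^n_{z,\alpha}$ for this frame, indexed by $z \in Z$ and $\alpha < \lambda$. If $z = (r,x)$ then $q^n_{z,\alpha}$ will be a template on $x \cup e_\alpha[x]$. We start with $\cF_0 = \{\dot c\}$, and put $(H_{-1},\cR_{-1}) = (\lambda,\emptyset)$ and $q^{-1}_{z,\alpha} = \emptyset$.

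\smallskip
\noindent\emph{The frame.} By Lemma \ref{framelemma}, let $(H_n,\cR_n)$ be a large refinement of $(H_{n-1},\cR_{n-1})$ which carries the members of $\cF_n$ and has $\dom(p_0) \subseteq N_\emptyset$.

\smallskip
\noindent\emph{The templates.} For $z = (r,x)$ let
\[
\rho^n_z = \{ (h,s,i) : h \in \cR_n,\ s \in [x \cap H_n]^{k(h)},\ (h(s),i) \in r \}.
\]
This is a template, since it describes the restriction of $r$ to a closed set. We maintain that $\rho^n_z \cup e_\alpha(\rho^n_z) \subseteq q^n_{z,\alpha}$.

The set $q^{n-1}_{z,\alpha} \cup \rho^n_z \cup e_\alpha(\rho^n_z)$ is a template on $x \cup e_\alpha[x]$. By Lemma \ref{glue}(a) it is enough to check that at each pair $(h,s)$, one of its three parts contains the other two. If $h \in \cR_{n-1}$ then $q^{n-1}_{z,\alpha}$ does so, because a triple in $\rho^n_z$ which begins with $h$ already lies in $\rho^{n-1}_z$. If $h \notin \cR_{n-1}$ then $q^{n-1}_{z,\alpha}$ is empty at $(h,s)$. The other two parts can both be nonempty there only if $s \subseteq \alpha$, and then they agree.

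Extend this union to a template $q^n_{z,\alpha}$ which gives a value to $\dot f(s,t)$ for all $\dot f \in \cF_n$, all finite $s \subseteq x \cup e_\alpha[x]$ and all finite $t \subseteq x \cap \kappa$.

\smallskip
\noindent\emph{The new names.} Let $\cF_{n+1}$ consist of $\cF_n$ together with the following names for each $\dot f \in \cF_n$.
\begin{itemize}
\item For $\tau < \sigma$, a name $\dot f_\tau$ such that $\dot f_\tau(s,t)$ is forced to be the limit along $\dot U_\tau$ of $\xi \mapsto \dot f(s, t \cup \{\xi\})$.
\item For each triple $d = (m,I,I')$, where $m < \omega$ and $I,I' \subseteq \omega$ are finite, a name $\dot f^n_d$ defined as follows. Let $u \subseteq \lambda$ be finite. If $\{m\} \cup I \cup I' \not\subseteq |u|$ then $\dot f^n_d(u,t) = 0$. Otherwise let $\alpha$ be the member of $u$ in position $m$, and let $s = u[I] \cup e_\alpha[u[I']]$. Then $\dot f^n_d(u,t)$ is forced to be the limit along $\dot W$ of
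\[
z \mapsto \mbox{the value which $q^n_{z,\alpha}$ gives to $\dot f(s,t)$}.
\]
This value is defined whenever $z = (r,x)$ with $u \cup t \subseteq x$, so it is defined for almost all $z$.
\end{itemize}

This completes the recursion. Let $\cF = \bigcup_n \cF_n$, $H = \bigcap_n H_n$ and $\cR = \bigcup_n \cR_n$. Then $(H,\cR)$ is a large frame. Clauses (F1)--(F3) are immediate. For (F4), a small set with domain inside $N_s$ is a condition if and only if, for each $n$, its restriction to the set $N_s$ of the $n$th frame is one. The frame $(H,\cR)$ refines each $(H_n,\cR_n)$, so it carries every member of $\cF$.

Fix $\alpha_0 \in H$, and extend $p_0$ to a condition $p_1$ which decides $\dot f(\{\alpha_0\},\emptyset)$ for all $\dot f \in \cF$. Let $C$ be the set of values so decided; then $|C| \le \sigma$. Define
\[
E(s,t) = \{ r \in \PP_{N_s} : r \forces \dot f(s,t) \in C \mbox{ for all } \dot f \in \cF \}.
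\]

Clause (T1) and conclusion (2) are clear. For (T2), suppose that $r \in E(s,t)$ but $\pi_{s,s'}(r) \notin E(s',t)$. Some extension $p$ of $\pi_{s,s'}(r)$ forces $\dot f(s',t) = \iota$, where $\dot f \in \cF$ and $\iota \notin C$. Then $\pi_{s',s}(p \rs N_{s'})$ extends $r$ and forces $\dot f(s,t) = \iota$, which is absurd. Conclusion (1) is witnessed by $\pi_{\{\alpha_0\},\{\alpha\}}(p_1 \rs N_{\{\alpha_0\}})$, since $\dom(p_0) \subseteq N_\emptyset$.

For (3), let $G$ be generic, and drop the dots to denote interpretations. The members of $\cF$ are carried and $G$ is $\kappa$-directed, so $G$ meets $E(s,t)$ if and only if $f(s,t) \in C$ for all $\dot f \in \cF$. Suppose that it does. For each $\dot f \in \cF$ and $\tau < \sigma$ we have $f_\tau(s,t) \in C$, so $f(s, t \cup \{\xi\}) \in C$ for $U_\tau$-almost all $\xi$. By $\kappa$-completeness this holds for all $\dot f \in \cF$ at once on a set in $U_\tau$, as required.

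It remains to prove (T3). Let $x_0$, $x_1$, $x_2$, $a$ and $r$ be as in that clause. If $x_1 = \emptyset$ we take $r^* = r$. Otherwise let $\alpha = \min(x_1)$ and
\[
y = x_0 \cup x_1 \cup e_\alpha[x_1].
\]
Let $G$ be generic with $r \in G$. Fix $n < \omega$, $\dot f \in \cF_n$, a finite $s \subseteq y$ and a finite $t \subseteq a$. The set
\[
u = \{\alpha\} \cup \{ \beta < \lambda : \beta \in s \mbox{ or } e_\alpha(\beta) \in s \}
\]
is a nonempty finite subset of $x_0 \cup x_1$. For a suitable $d$, the value which $q^n_{z,\alpha}$ gives to $\dot f(s,t)$ equals $f^n_d(u,t)$ for $W$-almost all $z$. Since $r$ is $(x_0 \cup x_1,a)$-good, this value lies in $C$.

There are fewer than $\kappa$ choices of $(n,\dot f,s,t)$. So there is a single $z = (r',x')$, with $r \subseteq r'$ and $x_0 \cup x_1 \cup a \subseteq x'$, for which all these values lie in $C$. This is a statement about objects in $V$, so it holds in $V$.

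By Lemma \ref{glue}(a), $\bigcup_n q^n_{z,\alpha}$ is a template for the frame $(H,\cR)$. Let $q$ consist of its triples $(h,s,i)$ with $s \subseteq y$. This amounts to restricting to a closed set, so $q$ is a template on $y$. As the names in $\cF$ are carried, $q$ gives $\dot f(s,t)$ a value in $C$ for all $\dot f \in \cF$ and all finite $s \subseteq y$ and $t \subseteq a$.

Let $\phi$ be the order isomorphism from $y$ to $x_0 \cup x_1 \cup x_2$, and let $r^* = \phi_*(q)$. Then $r^*$ is $(x_0 \cup x_1 \cup x_2,a)$-good. Suppose that $(h(s),i) \in r$, with $s \subseteq x_0 \cup x_1$ and $h \in \cR_n$. Then $(h,s,i) \in \rho^n_z$, so both $(h,s,i)$ and $(h,e_\alpha[s],i)$ lie in $q$. Hence $r^*$ contains both $r$ and $\pi_{x_0 \cup x_1,\, x_0 \cup x_2}(r)$.
\end{proof}

\begin{corollary} \label{joint}
In $V[G]$, let $U_\tau$ for $\tau < \sigma$ be generous measures, and let $c$ be a function on $[\lambda]^{<\omega} \times [\kappa]^{<\omega}$ with fewer than $\kappa$ values. There are $X \in [\lambda]^{\kappa^+}$, $A \in \bigcap_{\tau < \sigma} U_\tau$ and a set $C$ of size at most $\sigma$, such that $c(s,t) \in C$ for all nonempty finite $s \subseteq X$ and all finite $t \subseteq A$.
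\end{corollary}

\begin{proof}
We may assume that $c$ maps into $\theta$. Choose names for $c$ and the $U_\tau$ as in the Main Lemma. Given $p_0 \in \PP$, take a task and a set $C$ as in that lemma, and then an active $\delta$ as in Lemma \ref{guess}. By conclusion (1) and Lemma \ref{glue}(c), $p_0$ has an extension $p$ with $x_\delta(p) \neq \emptyset$. So by density there are such a task, $C$ and $\delta$ for which $X_\delta \neq \emptyset$.

By Lemma \ref{dense}, $|X_\delta| = \kappa^+$. By conclusion (3) each $U_\tau$ accepts $\delta$, and so $A_\delta \in U_\tau$. By conclusion (2), $X = X_\delta$ and $A = A_\delta$ are as required.
\end{proof}

\section{The partition relations} \label{partition}

Work in $V[G]$. A sequence of fewer than $\kappa$ measures on $\kappa$ can be coded by a subset of $P(\kappa)$. So Lemma \ref{generous} provides a sequence $\langle U_\tau : \tau < \sigma \rangle$ of generous measures which is increasing in the Mitchell order.

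If $\sigma = \omega$, let $\MM$ be Prikry forcing with $U_0$ \cite{Prikry}. If $\sigma > \omega$, let $\MM$ be Magidor forcing with this sequence \cite{Magidor}, below a condition with empty stem whose measure one sets are pairwise disjoint and lie above $\sigma$. Disjointness lets us identify a stem with its range. We use the following standard facts from these papers.
\begin{enumerate}
\item[(M1)] $\MM$ preserves cardinals and the regularity of $\sigma$, and keeps $\kappa$ strong limit. It adds a cofinal subset $\Gamma$ of $\kappa$, with increasing enumeration $\langle \kappa_i : i < \sigma \rangle$.
\item[(M2)] Each condition has a \emph{stem}, a finite subset of $\kappa$ which it forces to be contained in $\Gamma$. Two conditions with the same stem have a common extension with that stem.
\item[(M3)] For each condition there is $\zeta < \kappa$ such that, for every $A \in \bigcap_\tau U_\tau$, some extension forces $\Gamma \setminus \zeta \subseteq A$.
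\item[(M4)] For all large enough $i < \sigma$, a given condition has an extension whose stem ends with $\kappa_i$. A condition whose stem ends with $\kappa_i$ has extensions which make $\kappa_{i+1}$ arbitrarily large below $\kappa$.
\end{enumerate}
Since $\MM$ is $\kappa^+$-cc and has size $\lambda$, it forces that $2^\kappa = \lambda$.

\begin{lemma} \label{positive}
$\MM$ forces that $\lambda \to [\kappa^+]^{<\omega}_{\theta,\sigma}$ for every $\theta < \kappa$.
\end{lemma}

\begin{proof}
Let $\dot g$ name a function from $[\lambda]^{<\omega}$ to $\theta$. Fix a condition $m$, and let $\zeta$ be as in (M3). For finite $u \subseteq \kappa$, let $g_u(s)$ be the value for $\dot g(s)$ forced by some condition with stem $u$, or $0$ if no such condition decides $\dot g(s)$. This is well defined by (M2). Put
\[
c(s,t) = \langle g_{u \cup t}(s) : u \in [\zeta]^{<\omega} \rangle.
\]
As $\kappa$ is inaccessible, $c$ has fewer than $\kappa$ values. Take $X$, $A$ and $C$ from Corollary \ref{joint}, and extend $m$ to force $\Gamma \setminus \zeta \subseteq A$.

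Consider a generic filter containing this extension, and a nonempty finite $s \subseteq X$. Some member of the filter decides $\dot g(s)$. Its stem has the form $u \cup t$, with $u \subseteq \Gamma \cap \zeta$ and $t \subseteq A$. So $g(s) = g_{u \cup t}(s)$ belongs to
\[
\{ w(u) : w \in C,\ u \in [\Gamma \cap \zeta]^{<\omega} \},
\]
which has size at most $\sigma$. The single further value $g(\emptyset)$ does not affect the bound.
\end{proof}

\begin{lemma} \label{negative}
$\MM$ forces that $\lambda \not\to [\kappa^+]^2_\sigma$.
\end{lemma}

\begin{proof}
In $V[G]$ fix distinct sets $B_\alpha \subseteq \kappa$ for $\alpha < \lambda$, and a map $\psi : \sigma \to \sigma$ which takes each value unboundedly often. In the extension give $\{\alpha,\beta\}$ the colour $\psi(i)$, where $i$ is least with $B_\alpha \cap \kappa_{i+1} \neq B_\beta \cap \kappa_{i+1}$.

Let $m$ force that $\dot X \in [\lambda]^{\kappa^+}$, and let $\iota < \sigma$. By (M4), for at least $\kappa^+$ many $\alpha$ there is an extension $m_\alpha$ of $m$ which forces $\alpha \in \dot X$, and whose stem ends with $\kappa_i$ for some $i$ with $\psi(i) = \iota$. By counting, there are $\alpha \neq \beta$ with the same stem and the same $i$, such that $B_\alpha \cap \kappa_i = B_\beta \cap \kappa_i$. Take a common extension of $m_\alpha$ and $m_\beta$ with that stem, and then make $\kappa_{i+1}$ exceed a point where $B_\alpha$ and $B_\beta$ differ. The result forces that the colour $\iota$ occurs on $\dot X$.
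\end{proof}

By merging colours, Lemma \ref{negative} gives $\lambda \not\to [\kappa^+]^2_\theta$ for $2 \le \theta \le \sigma$. Lemma \ref{positive} gives $\lambda \to [\kappa^+]^2_{\sigma^+}$, and hence the same relation for any larger number of colours. Writing $\mu$ for $\kappa$ in the final model, we arrive at our result.

\begin{theorem} \label{mainthm}
Assume GCH. Let $\mu$ be a supercompact cardinal with a measurable cardinal above it, and let $\sigma < \mu$ be an infinite regular cardinal. There is a generic extension in which:
\begin{enumerate}
\item $\mu$ is a strong limit cardinal of cofinality $\sigma$.
\item $2^\mu \to [\mu^+]^{<\omega}_{\theta,\sigma}$ for every $\theta < \mu$.
\item For every cardinal $\theta \ge 2$, the relation $2^\mu \to [\mu^+]^2_\theta$ holds if and only if $\theta > \sigma$.
\end{enumerate}
\end{theorem}

\section{Afterword} \label{after}

Clause (2) of Theorem \ref{mainthm} can be read as a form of Chang's conjecture. Given a structure on $2^\mu$ in a countable language and an infinite $\theta < \mu$, colour each finite set by the countable set of ordinals below $\theta$ in its Skolem hull. This uses $\theta^{\aleph_0} < \mu$ colours. So there is an elementary substructure of size $\mu^+$ which meets $\theta$ in at most $\sigma$ points.

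Some large cardinal hypothesis is needed, since by \cite{EHR} the conclusion implies that $2^\mu > \mu^+$. The argument does not answer the following questions.
\begin{itemize}
\item Can $2^{\aleph_\omega} \to [\aleph_{\omega+1}]^2_{\aleph_1}$ hold with $\aleph_\omega$ strong limit?
\item In our model $2^\mu$ is weakly inaccessible. Can it be $\mu^{+n}$ for a finite $n$, as in the regular case \cite{Sh1258}?
\item Can $\mu^+$ be replaced by a larger cardinal, as in \cite{Sh546}? Case 4 of Lemma \ref{merge} depends on the sets $H^\delta$ having order type $\kappa^+$.
\item Does ZFC prove that $2^\mu \not\to [\mu^+]^2_{\cf(\mu)}$ for every singular strong limit $\mu$?
\end{itemize}

\end{document}
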